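\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,epigraph,hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title{\bf Asymptotic unimodality of lower Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\epigraph{Questa montagna \`e tale, \\ che sempre al cominciar di sotto \`e grave.}{Dante, \emph{Purgatorio}}

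\begin{abstract}
We prove that the Betti numbers of every Schubert variety in the manifold of complete flags of $\mathbb{C}^n$ increase up to their mean degree and decrease after it, outside a window of $o(n^2)$ consecutive degrees. The error term is uniform in the variety. For permutations made of long decreasing runs of consecutive values we close the window and obtain unimodality. We also show that, for almost all permutations, the increasing part covers all but a vanishing fraction of the sequence. The proofs combine the multicomplexes given by Lehmer codes with an entropy principle for permutons.
\end{abstract}

\section{Introduction}
In this paper we locate the rise and the fall of the rank numbers of lower Bruhat intervals in large symmetric groups. For $w\in S_n$, let $f_k$ be the number of permutations $u\leq w$ of length $k$. These are the even Betti numbers of the Schubert variety $X_w$ in the complete flag manifold. If $X_w$ is smooth they form a unimodal sequence, by the hard Lefschetz theorem. For arbitrary $w$, Bj\"orner and Ekedahl \cite{BE} proved that the sequence increases up to $\ell(w)/2$, that it is an $M$-sequence, and that any fixed number of its last terms decrease once $\ell(w)$ is large. Bolognini and Sentinelli \cite{BS} explained the $M$-sequence property combinatorially, by using Lehmer codes to turn the interval $[e,w]$ into a multicomplex.

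Much less is known about the upper half of the sequence. Burrull, Gui and Hu \cite{BGH} single out its unimodality as an open problem on which they know no partial result. It would follow from a log-concavity conjecture of Brenti \cite[Conjecture 2.11]{Brenti}, which we neither use nor address, and the analogous statement for Grassmannians is false by the examples of Stanton \cite{Stanton}. The closest positive result is the main theorem of \cite{BGH}: in an affine Grassmannian, the rescaled Betti numbers of the dilations of a fixed Schubert variety converge to a log-concave function.

Our main result is an asymptotic solution of the problem for complete flag manifolds. Let $m(w)$ be the average length of an element of $[e,w]$. In Theorem \ref{main} we prove that for every $\varepsilon>0$, every large $n$ and \emph{every} $w\in S_n$,
$$f_k\leq f_{k+1} \quad \mbox{if } 0\leq k\leq m(w)-\varepsilon n^2, \qquad\qquad f_k>f_{k+1}\quad \mbox{if } m(w)+\varepsilon n^2\leq k<\ell(w).$$
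So, when $\dim X_w$ is a positive fraction of the dimension of the flag manifold, deleting $o(\ell(w))$ consecutive Betti numbers leaves a unimodal sequence. The peak can be far from the middle: by Corollary \ref{generic}, for almost all $w$ the sequence increases up to $(1-o(1))\ell(w)$.

In Theorem \ref{coarse} we remove the window for the permutations which we call \emph{coarse}, see Definition \ref{def coarse}. In particular, if each entry of an arbitrary permutation is replaced by a decreasing run of $N$ consecutive values, then the resulting Schubert variety has unimodal Betti numbers for all large $N$. We do not prove unimodality for every $w$; Remark \ref{limits} says what is left open.

The proof of Theorem \ref{main} has three steps. In Section \ref{sec entropy} we count the elements of $[e,w]$ on the exponential scale. The Bruhat order is defined by linear inequalities on permutons, so convexity of the entropy shows that $\log f_k$ decays away from $m(w)$, up to an error $o(n)$. This step rests on the large deviation theorem of Trashorras \cite{Tr}, in the form given by Kenyon, Kr\'al', Radin and Winkler \cite{KKRW}, and the use of convex combinations to exclude secondary maxima of the entropy comes from \cite[Section 3]{KKRW}. The error $o(n)$ is far too large to compare $f_k$ with $f_{k+1}$, whose ratio is typically $1+O(1/n)$. In Section \ref{sec middle} we make this comparison by partitioning $[e,w]$ into pieces whose rank-generating functions are products of $q$-analogs. Near the top of the interval the pieces are too small, and in Section \ref{sec top} we use instead flows on the multicomplexes of \cite{BS}. The continuous Lehmer codes which appear there are a variant of the insertion measures of \cite{KKRW}. Section \ref{sec main} assembles the proof. In Section \ref{sec coarse} we treat coarse permutations by a local limit argument, in the spirit of \cite{OR} and \cite{CJZ}.

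\section{Notation and preliminaries}
Here we collect the tools used below. We write $[n]:=\{1,\ldots,n\}$, $[j]_q:=1+q+\ldots+q^{j-1}$ and $[j]_q!:=[1]_q\cdots[j]_q$. The letters $c$ and $C$ denote positive constants which do not depend on $n$ and may change from line to line.\\

{\bf Bruhat order}. We identify $u\in S_n$ with its set of points $(i,u(i))$, where $i$ is the row and $u(i)$ the column. The \emph{pattern} of a set of points is the permutation recording their relative order. Let $r_u(i,j):=|\{a\leq i: u(a)\leq j\}|$. Then $u\leq w$ if and only if $r_u\geq r_w$ everywhere; equivalently, $u$ is obtained from $w$ by repeatedly exchanging two entries which form an inversion, see \cite[Chapter 2]{BB}. We set
$$h_w(q):=\sum_{u\leq w}q^{\ell(u)}=\sum_k f_kq^k,\qquad m(w):=\frac{h_w'(1)}{h_w(1)},$$
where $f_k=0$ unless $0\leq k\leq\ell(w)$. By \cite[Theorem A]{BE},
\begin{equation}\label{eq BE}
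f_k\leq f_{k+1}\quad\mbox{for all } k<\ell(w)/2.
\end{equation}
The inequality of Diaconis and Graham \cite{DG} states that
\begin{equation}\label{eq DG}
\ell(u)\leq\sum_i|u(i)-i|=2\sum_i\big(i-r_u(i,i)\big).
\end{equation}
Partition the rows into intervals of sizes $n_a$ and the columns into intervals of sizes $n'_b$. The \emph{table} of $u$ is the matrix $M$ counting its points in the resulting rectangles. The permutations with table $M$ form a parabolic double coset. It has a maximum in the Bruhat order, and its length generating function is
\begin{equation}\label{eq coset}
q^{\inv(M)}\,\frac{\prod_a[n_a]_q!\,\prod_b[n'_b]_q!}{\prod_{a,b}[M_{ab}]_q!},\qquad \inv(M):=\sum_{a<a',\ b>b'}M_{ab}M_{a'b'}.
\end{equation}

{\bf Lehmer codes}. For $t\in[n]$, the \emph{$t$-code} of $u$ is the vector $x$ with
$$x_i:=|\{j: i<j\leq t,\ u(j)<u(i)\}|,\qquad i\in[t].$$
If $u(t+1),\ldots,u(n)$ are fixed, then $u$ is determined by $x$, the number $\ell(u)-\sum_ix_i$ is constant, and lowering a positive coordinate of $x$ lowers $u$ in the Bruhat order. Thus the $t$-codes of the elements of $[e,w]$ with given last $n-t$ entries form a multicomplex, see \cite[Sections 3 and 4.2]{BS}. Take $t=n$ and give the edge from $x$ to $x-\mathbf{1}_i$ the weight $x_i$, where $\mathbf{1}_i$ is the $i$-th unit vector. Double counting gives $(k+1)f_{k+1}\leq(k+n)f_k$. Hence
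\begin{equation}\label{eq growth}
f_{k+j}\leq \ee^{jn/k}f_k\quad\mbox{for all } k\geq1,\ j\geq0.
\end{equation}

{\bf Permutons}. A \emph{permuton} is a probability measure $\rho$ on $[0,1]^2$ with uniform marginals. The function $F_\rho(x,y):=\rho([0,x]\times[0,y])$ is $1$-Lipschitz in each variable. The metric $d(\rho,\sigma):=\sup|F_\rho-F_\sigma|$ induces weak convergence and makes the space of permutons compact, see \cite{HKMRS}. We denote by $\rho_x$ the conditional law of $y$ given $x$. For each $y$ we have $\partial_xF_\rho(x,y)=\rho_x([0,y])$ for almost all $x$.

The permuton $\mu_u$ of $u\in S_n$ spreads mass $1/n$ uniformly on each cell $(i,u(i))$ of the $n\times n$ grid. We write $\rho\leq\sigma$ if $F_\rho\geq F_\sigma$, so that $u\leq w$ if and only if $\mu_u\leq\mu_w$. Let
$$\inv(\rho):=(\rho\otimes\rho)\{x<x',\ y>y'\}=\frac12-\int F_\rho\,d\rho.$$
Then $\inv(\mu_u)=\ell(u)/n^2+1/(4n)$. Since the marginals are uniform, $\int F_\rho\,d\sigma=\int F_\sigma\,d\rho$. Therefore
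\begin{equation}\label{eq inv}
\inv(\sigma)-\inv(\rho)=\int(F_\rho-F_\sigma)\,d(\rho+\sigma),\qquad |\inv(\sigma)-\inv(\rho)|\leq2d(\rho,\sigma).
\end{equation}
Let $\Ent(\rho):=\int g\log g$ if $\rho$ has a density $g$, and $\Ent(\rho):=\infty$ otherwise. This function is non-negative, convex and lower semicontinuous. For every closed set $\cA$ of permutons we have, see \cite{Tr} and \cite[Theorem 1]{KKRW},
\begin{equation}\label{eq LDP}
\limsup_{n\to\infty}\frac1n\log\frac{|\{u\in S_n:\mu_u\in\cA\}|}{n!}\leq-\min_{\cA}\Ent.
\end{equation}

{\bf Products of $q$-analogs}. The \emph{$\beta$-tilt} of a polynomial $P=\sum_jP_jq^j$ with non-negative coefficients is the probability distribution proportional to $P_j\ee^{\beta j/n}$. The derivative of its mean with respect to $\beta$ is its variance divided by $n$. The tilt of a product is the law of a sum of independent variables, one for each factor.

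\begin{lem}\label{lem product}
Let $\delta>0$. Let $P$ be a power of $q$ times a product of at most $n$ polynomials $[i]_q$ with $i\leq n$, at least $\delta n$ of which have $i\geq\delta n$. The coefficients of $P$ are log-concave and symmetric about some number $z$. There is $C=C(\delta)$ such that the following hold for large $n$, uniformly in $P$.
\begin{enumerate}
\item[$\mathrm{1)}$] For $|\beta|\leq1$, the variance of the $\beta$-tilt of $P$ lies between $n^3/C$ and $n^3$.
\item[$\mathrm{2)}$] For fixed $\tau>0$, if $j-z\geq\tau n^2$ then $P_{j+1}\leq\ee^{-\tau/n}P_j$.
\item[$\mathrm{3)}$] If $|j-z|\leq n^2/C$ then $P_j\geq P(1)\exp\big(-C(j-z)^2/n^3-o(n)\big)$.
\end{enumerate}
\end{lem}
\begin{proof}
Symmetry and log-concavity are preserved by these products. The $\beta$-tilt of $[i]_q$ is within a constant factor of the uniform distribution, and this gives 1).

Put $t:=j-z$, which we may assume non-negative. Hoeffding's inequality gives $P_j\leq P(1)\exp(-2t^2/n^3)$, while the central coefficient is at least $P(1)/n^2$. If $t\geq\tau n^2$ and $P_j>0$, log-concavity yields $\log(P_{j+1}/P_j)\leq(2\log n-2t^2/n^3)/t$. This proves 2).

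For 3), by 1) there is $0\leq\beta=O((t+n^{7/4})/n^2)$ for which the tilt has mean $j+n^{7/4}$. By Chebyshev's inequality, at least half of its mass lies in $[j,j+2n^{7/4}]$. On this range $P_i\leq P_j$, and $P(\ee^{\beta/n})\geq P(1)\ee^{\beta z/n}$ by Jensen's inequality. Hence $P_j\geq n^{-2}P(1)\exp(-\beta(t+2n^{7/4})/n)$, as required.
\end{proof}

\section{The entropy of a lower Bruhat interval}\label{sec entropy}
In this section we estimate the rank numbers up to a factor $\ee^{o(n)}$. Throughout Sections \ref{sec entropy}--\ref{sec top}, $n$ ranges over an infinite set, $w=w_n\in S_n$, and $\mu_w$ converges to a permuton $\omega$. The ranks $k$ and $k'$ depend on $n$.

The interval $[e,w]$ can be superexponentially small in $S_n$, because of the places where $w$ stays near the diagonal. We begin by separating these places from the others. Let
$$U:=\{x\in[0,1]:F_\omega(x,x)<x\}.$$
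This is an open subset of $(0,1)$. If $\rho\leq\omega$ and $x'<x''$ lie outside $U$, then the mass of $\rho$ in the rows $[x',x'']$ lies in the columns $[x',x'']$. It follows that
\begin{equation}\label{eq diagonal}
\rho_x \mbox{ is the point mass at $x$, for almost all } x\notin U.
\end{equation}

Let $V_1,\ldots,V_p\subseteq U$ be disjoint closed intervals, which we call \emph{windows}. Cutting $[n]$ after $\lfloor xn\rfloor$, for every endpoint $x$ of a window, we obtain $2p+1$ blocks. Let $N_1,\ldots,N_p$ be the sizes of those which correspond to windows. For $u\in S_n$, let $\bar u$ be the permutation which preserves each block and has the same pattern as $u$ on the rows of each block. It is the parabolic component of $u$, so $\bar u\leq u$. We write $\bar u=u'u''$, where $u'$ is supported on the window blocks and $u''$ on the others, and we set
$$I':=\{u':u\leq w\},\qquad I'':=\{u'':u\leq w\},\qquad Z:=|I''|\prod_{t=1}^pN_t!.$$
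If $v$ preserves the blocks, then $r_v(i,j)=\min(i,j)$ unless $i$ and $j$ lie in the same block. Hence $v\leq w$ if and only if each of its factors supported on a single block is $\leq w$. In particular $I'I''\subseteq[e,w]$.

\begin{lem}\label{lem windows}
Let $0<\gamma<1$. There are windows, depending only on $\omega$ and $\gamma$, which cover $U$ up to measure $\gamma$ and such that, for large $n$:
\begin{enumerate}
\item[$\mathrm{1)}$] the fibers of the map $[e,w]\to I'\times I''$, $u\mapsto(u',u'')$, have at most $\ee^{\gamma n}$ elements;
\item[$\mathrm{2)}$] $0\leq\ell(u)-\ell(u')\leq\gamma n^2$, for all $u\leq w$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $p$ components of $U$ which cover it up to measure $\gamma/8$, and a large closed interval in each of them. Keeping $p$ fixed, we can arrange that the uncovered measure is at most $\gamma/4$ and that the sum $\tau$ of $x-F_\omega(x,x)$ over the endpoints is as small as we wish.

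Let $u\leq w$ and call $i$ \emph{displaced} if $i$ and $u(i)$ lie in different blocks. The cut after $j$ separates $i$ from $u(i)$ for exactly $2(j-r_u(j,j))\leq2(j-r_w(j,j))$ indices $i$. So at most $(2\tau+o(1))n$ indices are displaced. The permutation $u$ is determined by $\bar u$ and by the set of pairs (block of $i$, $u(i)$) with $i$ displaced. For small $\tau$ there are at most $\ee^{\gamma n}$ such sets, which proves 1).

Every inversion between two different blocks involves a displaced index. Hence $0\leq\ell(u)-\ell(\bar u)\leq(2\tau+o(1))n^2$. By \eqref{eq DG}, $\ell(u'')$ is at most twice the sum of $i-r_w(i,i)$ over the indices outside the window blocks, which is at most $(\gamma/2+o(1))n^2$. This proves 2).
\end{proof}

From now on the windows are chosen as in the lemma. Let $\cP$ be the set of permutons $\rho\leq\omega$ which give mass $|V_t|$ to each square $V_t\times V_t$ and are carried by the diagonal elsewhere. It is compact and convex, and it contains all limit points of the permutons of elements of $I'$. For $\rho\in\cP$, let $\rho^t$ be the permuton obtained by rescaling its restriction to $V_t\times V_t$, and let
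$$E(\rho):=\sum_{t=1}^p|V_t|\Ent(\rho^t).$$
For a set $\cA$ of permutons, let $N(\cA):=|I''|\cdot|\{u\in I':\mu_u\in\cA\}|$.

\begin{prop}\label{prop count}
\begin{enumerate}
\item[$\mathrm{1)}$] If $\cA$ is closed, then $\limsup\frac1n\log(N(\cA)/Z)\leq-\inf_{\cA\cap\cP}E$.
\item[$\mathrm{2)}$] If $\cA$ is open and contains $\rho\in\cP$, then $\liminf\frac1n\log(N(\cA)/Z)$ is finite and at least $-E(\rho)$.
\end{enumerate}
\end{prop}
\begin{proof}
To obtain 1), cover $\cA\cap\cP$ by finitely many small neighborhoods and apply \eqref{eq LDP} in each window.

For 2) it suffices to treat one window at a time. We rescale it to $[0,1]$, and write $N$ for $N_t$ and $\rho$ for $\rho^t$. A pattern $\pi\in S_N$ on this block is $\leq w$ if and only if
\begin{equation}\label{eq corner}
|\{i\leq aN:\pi(i)>bN\}|\leq NA_n(a,b)
\end{equation}
for all grid points $a\leq b$, and the transposed conditions hold. Here $NA_n$ is the function $i-r_w(i,j)$ in the rescaled coordinates. The functions $A_n$ converge uniformly to a Lipschitz function $A$, and $\rho([0,a]\times[b,1])\leq A(a,b)$. Since the window is a compact subset of $U$, we have $A(a,a)\geq c>0$ for all $a\in[0,1]$.

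Let $\theta>0$ be small, $s:=\theta^2$ and $\delta:=\theta s/4$. We define a random point as follows. With probability $\theta$ take a uniform point of the diagonal. Otherwise take $(X,Y)$ with law $\rho$; replace it by $(X+s,Y-s)$ if $Y-X>3s$, and by $(X-s,Y+s)$ if $X-Y>3s$. Finally add to each coordinate an independent uniform variable in $[-\delta,\delta]$. The result has a bounded density $g$ on $[-\delta,1+\delta]^2$. Let $\pi$ be the pattern of $N$ independent such points. The following estimates hold with probability tending to one, uniformly in $a$ and $b$, by the Glivenko--Cantelli theorem.

The marginal distribution functions of $g$ differ from the identity by at most $s':=(1-\theta)s+\delta$ on $[-\delta,1+\delta]$. So each coordinate of each point differs from its rank divided by $N$ by at most $s'+o(1)$. In particular $d(\mu_\pi,\rho)=O(\theta)$, and a point $(x,y)$ counted in \eqref{eq corner} satisfies
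$$x\leq a+s'+o(1),\qquad y\geq b-s'-o(1).$$
If $b-a<6s$, the number of such points is at most $((1-\theta)A(a,b)+O(s))N$. For small $\theta$ this is less than $NA_n(a,b)$, because $\theta A(a,b)\geq\theta c/2$.

Now let $b-a\geq6s$. Before the noise was added, such a point satisfied $y-x>3s$. So it comes from a pair $(X,Y)$ which was replaced by $(X+s,Y-s)$. Since $s'+\delta-s=-2\delta$, this pair lies in $[0,a-\delta]\times[b+\delta,1]$. If this rectangle misses $\supp\rho$, the left side of \eqref{eq corner} is zero. The pairs $(a,b)$ for which it meets $\supp\rho$ form a compact set on which $A>0$. On this set the left side of \eqref{eq corner} is at most $((1-\theta)A(a,b)+o(1))N<NA_n(a,b)$. Thus \eqref{eq corner} holds, and so do the transposed conditions, by symmetry.

Call a pattern \emph{good} if it is $\leq w$ and within $O(\theta)$ of $\rho$. With probability at least $1/2$, the pattern $\pi$ is good and the joint density of the $N$ points is at most $\exp(N(\int g\log g+\theta))$. The configurations with a given pattern have volume $(1+2\delta)^{2N}/N!$. Hence there are at least
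$$\tfrac12N!\exp\Big(-N\Big(\int g\log g+\theta+4\delta\Big)\Big)$$
good patterns. This proves that the lower limit is finite.

Suppose finally that $\Ent(\rho)<\infty$. The three translated parts of $\rho$ overlap at most two at a time, and only within the band $|x-y|\leq3s$. The diagonal part, after adding the noise, has density at most $1/(2\delta)$. By convexity,
$$\int g\log g\leq(1-\theta)\big(\Ent(\rho)+\rho\{|x-y|\leq5s\}\log2\big)+\theta\log\frac1{2\delta}.$$
The right side tends to $\Ent(\rho)$ as $\theta\to0$, and this concludes the proof.
\end{proof}

By the proposition, the minimum of $E$ on $\cP$ is finite. Let $\rho^*$ be a minimizer and $m_\gamma:=\inv(\rho^*)$. If $E(\rho)<\infty$ and $\sigma:=(\rho+\rho^*)/2$, then $E(\rho)+E(\rho^*)-2E(\sigma)$ is the sum of the relative entropies of $\rho$ and $\rho^*$ with respect to $\sigma$. By Pinsker's inequality each of these is at least $d(\rho,\rho^*)^2/2$. Since $E(\sigma)\geq E(\rho^*)$, we obtain
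\begin{equation}\label{eq convex}
E(\rho)\geq E(\rho^*)+d(\rho,\rho^*)^2\quad\mbox{for all }\rho\in\cP.
\end{equation}

\begin{prop}\label{prop mean}
The sequence $m(w_n)/n^2$ converges to a number $m(\omega)\leq\inv(\omega)$ which depends only on $\omega$. Moreover $|m(\omega)-m_\gamma|\leq5\sqrt\gamma$.
\end{prop}
\begin{proof}
By Proposition \ref{prop count}, $|[e,w]|\geq Z\exp(-nE(\rho^*)-o(n))$. If $|\ell(u)/n^2-m_\gamma|\geq5\sqrt\gamma$, then $|\inv(\mu_{u'})-m_\gamma|\geq3\sqrt\gamma$. By \eqref{eq inv} and \eqref{eq convex}, $E\geq E(\rho^*)+2\gamma$ on the corresponding closed subset of $\cP$. So there are at most $Z\exp(\gamma n-nE(\rho^*)-2\gamma n+o(n))$ such $u\leq w$, which is a vanishing fraction of $[e,w]$. Hence all limit points of $m(w_n)/n^2$ lie within $5\sqrt\gamma$ of $m_\gamma$. The number $m_\gamma$ does not depend on the sequence $w_n$, and $\gamma$ is arbitrary.
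\end{proof}

The next result says that, on the exponential scale, the rank numbers decay away from the mean.

\begin{prop}\label{prop decay}
Let $k/n^2\to\kappa>0$ and $k'/n^2\to\kappa'$, where $\kappa$ lies strictly between $m(\omega)$ and $\kappa'$. Then
$$f_{k'}\leq f_k\exp\Big(-\frac n4\,|\kappa'-\kappa|\,|\kappa'-m(\omega)|+o(n)\Big).$$
\end{prop}
\begin{proof}
Let $\gamma$ be small, and let $\rho$ minimize $E$ among the elements of $\cP$ with $|\inv(\rho)-\kappa'|\leq2\gamma$. If there are no such elements, then $f_{k'}=0$ for large $n$. Otherwise, Lemma \ref{lem windows} and Proposition \ref{prop count} give
$$\limsup\tfrac1n\log(f_{k'}/Z)\leq\gamma-E(\rho).$$
The number $\kappa+\gamma$ lies between $\inv(\rho)$ and $m_\gamma$. So there is $t\in[0,1]$ such that $\sigma:=(1-t)\rho+t\rho^*$ satisfies $\inv(\sigma)=\kappa+\gamma$. The elements $u'u''\in I'I''$ with $\mu_{u'}$ close to $\sigma$ have length between $k$ and $k+3\gamma n^2$. By \eqref{eq growth} and Proposition \ref{prop count}, $\liminf\frac1n\log(f_k/Z)$ is finite and at least $-E(\sigma)-3\gamma/\kappa$.

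If $E(\rho)=\infty$ we are done. Otherwise, convexity, \eqref{eq convex} and \eqref{eq inv} give
$$E(\rho)-E(\sigma)\geq t\,d(\rho,\rho^*)^2=d(\rho,\sigma)\,d(\rho,\rho^*)\geq\tfrac14\,|\inv(\rho)-\kappa-\gamma|\,|\inv(\rho)-m_\gamma|.$$
The result follows by letting $\gamma\to0$.
\end{proof}

\begin{prop}\label{prop lower}
Let $k/n^2\to\kappa$, where $0<\kappa<\inv(\omega)$. Then $f_k\geq\ee^{-Cn}|[e,w]|$ for some $C$ and all large $n$.
\end{prop}
\begin{proof}
Take $\gamma<\inv(\omega)-\kappa$. A limit point $\rho\in\cP$ of $\mu_{w'}$ satisfies $\inv(\rho)>\kappa$. By Proposition \ref{prop count}, at least $Z\ee^{-Cn}$ elements of $[e,w]$ have length at least $k$. Now use \eqref{eq growth} and the bound $|[e,w]|\leq\ee^{\gamma n}Z$.
\end{proof}

\section{Monotonicity at intermediate ranks}\label{sec middle}
In this section we pass from Proposition \ref{prop decay} to inequalities between consecutive rank numbers. We first show that, below the top of the interval, almost every element has many points at which the inequalities $r_u\geq r_w$ are far from tight. For $u\leq w$ let
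$$\Delta(u):=\int(F_{\mu_u}-F_{\mu_w})\,d\mu_u\geq0.$$

\begin{lem}\label{lem slack}
Let $k/n^2\to\kappa<\inv(\omega)$ and $C>0$. There is $\eta>0$ such that, for large $n$, at most $\ee^{-Cn}|[e,w]|$ elements $u\leq w$ of length $k$ satisfy $\Delta(u)<\eta$.
\end{lem}
\begin{proof}
Suppose not. Then along a subsequence there are sets of more than $\ee^{-Cn}|[e,w]|$ elements of length $k$ on which $\Delta=o(1)$. By compactness there is a permuton $\rho$, each neighborhood of which contains the permutons of at least $\ee^{-(C+1)n}|[e,w]|$ of these elements, for infinitely many $n$. We have $\rho\leq\omega$ and $\inv(\rho)=\kappa$, so $\rho\neq\omega$. Moreover $F_\rho=F_\omega$ on $\supp\rho$.

We claim that $\rho$ is absolutely continuous on $U\times[0,1]$. Since $\gamma$ is arbitrary, it is enough to prove this on $V\times[0,1]$, where $V$ is a window. Let $G(y):=\rho(V\times[0,y])/|V|$. Push the restriction of $\rho$ to $V\times[0,1]$ forward under $(x,y)\mapsto(x,G(y))$, and rescale it to a permuton $\rho^V$. If $\mu_u$ is close to $\rho$, then the pattern of $u$ on the block of $V$ is close to $\rho^V$. By Lemma \ref{lem windows} and \eqref{eq LDP}, the number of $u\leq w$ whose pattern lies in a closed neighborhood $\cA$ of $\rho^V$ is at most $Z\exp(\gamma n-n|V|\min_\cA\Ent+o(n))$. On the other hand $|[e,w]|\geq Z\ee^{-O(n)}$. So $\min_\cA\Ent$ is bounded independently of $\cA$, and $\Ent(\rho^V)<\infty$ by semicontinuity. Thus $\rho^V$ is absolutely continuous. Since $G$ is Lipschitz, the map above sends null sets to null sets, and the claim follows.

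A Lipschitz function of one variable has zero derivative almost everywhere on its zero set. Applying this to $x\mapsto F_\rho(x,y)-F_\omega(x,y)$, we see that $\rho_x([0,y])=\omega_x([0,y])$ at Lebesgue-almost all points of $\supp\rho$. By the claim, for almost all $x\in U$ the measure $\rho_x$ has no atoms and this equality holds for $\rho_x$-almost all $y$. The common values at these $y$ are dense in $[0,1]$, so monotonicity gives $\rho_x=\omega_x$. Together with \eqref{eq diagonal}, this implies $\rho=\omega$, a contradiction.
\end{proof}

Given $\eta>0$, let $K:=\lceil8/\eta\rceil$. Partition $[n]$ into $K$ intervals of size at most $\lceil n/K\rceil$; this divides $[n]^2$ into $K^2$ rectangles. The points of $u$ in a rectangle $Q$ are described by their set of rows, their set of columns, and their pattern, of size $p_Q$. Suppose we change the pattern and keep the two sets. The number of inversions involving points outside $Q$ does not change. The function $r_u$ changes only on $Q$, and by at most $p_Q$.

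\begin{dfn}
The rectangle $Q$ is \emph{free} for $u\leq w$ if every change of its pattern gives an element of $[e,w]$. Two elements of $[e,w]$ are in the same \emph{class} if they have the same sets of rows and columns in every rectangle, and the same patterns in the rectangles which are not free. A class is \emph{rich} if some free rectangle contains at least $\eta n/(2K^2)$ points.
\end{dfn}

Freeness depends only on the sets of rows and columns, and the patterns of the free rectangles can be chosen independently. So the classes partition $[e,w]$, and the length generating function of a class is a power of $q$ times $\prod_{Q\text{ free}}[p_Q]_q!$. Lemma \ref{lem product} applies to rich classes, with $\delta$ depending only on $\eta$.

If $\Delta(u)\geq\eta$, then $r_u-r_w\geq\eta n/2-2$ at $\eta n/2$ or more points of $u$. On a rectangle containing such a point we have $r_u-r_w\geq\eta n/2-2-2\lceil n/K\rceil\geq\lceil n/K\rceil$ for large $n$, so the rectangle is free. Therefore the class of $u$ is rich.

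\begin{prop}\label{prop middle}
Let $k/n^2\to\kappa$, where $0<\kappa<\inv(\omega)$. For large $n$, we have $f_{k-1}<f_k$ if $\kappa<m(\omega)$, and $f_k>f_{k+1}$ if $\kappa>m(\omega)$.
\end{prop}
\begin{proof}
Let $\iota=\pm1$ be the sign of $\kappa-m(\omega)$, and $\varepsilon:=|\kappa-m(\omega)|$. We have to prove that $f_{k+\iota}<f_k$. By Proposition \ref{prop lower} and Lemma \ref{lem slack}, we can choose $\eta$ so that at most $\ee^{-n}f_k$ elements of length $k+\iota$ lie in classes which are not rich. Let $C$ be the constant of Lemma \ref{lem product} for the rich classes. Choose $0<\tau<\min\{1/(2C),\varepsilon/(32C)\}$ and set $k':=k+\iota\lfloor\tau n^2\rfloor$.

Let $P$ be the generating function of a rich class, and $z$ its center. If $\iota(k-z)\geq\tau n^2$, then $P_{k+\iota}\leq\ee^{-\tau/n}P_k$ by Lemma \ref{lem product} and symmetry. If $\iota(k'-z)\leq0$, then $P_{k+\iota}\leq P_{k'}$ by unimodality. In the remaining case $|k'-z|<2\tau n^2$, and the same lemma gives
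$$P_{k+\iota}\leq P(1)\leq P_{k'}\exp(4C\tau^2n+o(n)).$$
Summing over all classes, we obtain
$$f_{k+\iota}\leq\ee^{-n}f_k+\ee^{-\tau/n}f_k+\exp(4C\tau^2n+o(n))f_{k'}.$$
By Proposition \ref{prop decay}, $f_{k'}\leq f_k\exp(-\tau\varepsilon n/4+o(n))$. Since $4C\tau^2<\tau\varepsilon/8$, it follows that $f_{k+\iota}\leq(\ee^{-\tau/n}+\ee^{-cn})f_k<f_k$.
\end{proof}

\section{Lehmer codes and the top of a Bruhat interval}\label{sec top}
In this section we treat the ranks $k=\ell(w)-o(n^2)$. The following example shows that elements of such a rank need not resemble $w$.

\begin{ex}
Let $w=(N+1)\ldots(2N)\,1\ldots N$ and $u=N\ldots1\,(2N)\ldots(N+1)$. Then $u\leq w$, $\ell(w)=N^2$ and $\ell(u)=N^2-N$, but $d(\mu_u,\mu_w)\geq1/2$.
\end{ex}

For a permuton $\rho$ and $0\leq x\leq b\leq1$, let $L_b(x,y):=F_\rho(b,y)-F_\rho(x,y)$. If $\rho=\mu_u$, then $L_b(i/n,u(i)/n)$ is, up to $O(1/n)$, the $i$-th coordinate of the $\lfloor bn\rfloor$-code of $u$ divided by $n$. A \emph{test function} is a smooth function $\psi(x,z)\geq0$ with compact support in $\mathbb{R}\times(0,\infty)$. We set
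$$D_\psi(\rho):=-\int_{x\leq b}(\partial_z\psi)\big(x,L_b(x,y)\big)\,d\rho(x,y).$$
This is a continuous function of $\rho$.

\begin{dfn}
Let $0<b\leq1$. A permuton $\rho$ is \emph{$b$-monotone} if $D_\psi(\rho)\leq0$ for every test function $\psi$.
\end{dfn}

Let $\nu_x$ be the image of $\rho_x$ under $L_b(x,\cdot)$. Using countably many test functions of product form, we see that if $\rho$ is $b$-monotone then, for almost all $x<b$, the derivative of $\nu_x$ on $(0,\infty)$ is a non-positive distribution. That is,
\begin{equation}\label{eq density}
\nu_x \mbox{ has a non-increasing density on } (0,\infty).
\end{equation}
The next lemma turns a failure of monotonicity into a flow on the multicomplexes of codes.

\begin{lem}\label{lem flow}
Let $0\leq k<\ell(w)$ and $0<b\leq1$. Suppose that no limit point of the permutons $\mu_u$, with $u\leq w$ and $\ell(u)=k+1$, is $b$-monotone. Then $f_{k+1}<f_k$ for large $n$.
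\end{lem}
\begin{proof}
For a vector $x=(x_i)_{i\leq bn}$ and a test function $\psi_\alpha$, put
$$T_\alpha(x):=\sum_i\psi_\alpha\Big(\frac in,\frac{x_i}n\Big),\qquad D_\alpha(x):=-\frac1n\sum_i(\partial_z\psi_\alpha)\Big(\frac in,\frac{x_i}n\Big).$$
If $x$ is the $\lfloor bn\rfloor$-code of $u$, then $D_\alpha(x)=D_{\psi_\alpha}(\mu_u)+O(1/n)$. By compactness there are finitely many test functions and $\eta>0$ such that, for large $n$, the code of every $u\leq w$ of length $k+1$ satisfies $\max_\alpha D_\alpha(x)\geq2\eta$. Let $D_\alpha^+:=\max(D_\alpha,0)$ and $G:=\sum_\alpha D_\alpha^+T_\alpha$. A non-negative function with bounded second derivative satisfies $(\partial_z\psi)^2\leq C\psi$. By the Cauchy--Schwarz inequality, $D_\alpha^2\leq CT_\alpha/n$. Hence $cn\leq G\leq Cn$ wherever $\max_\alpha D_\alpha\geq\eta$.

Let each $u\leq w$ of length $k+1$, with code $x$, send the amount
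$$\frac1{G(x)}\sum_\alpha D_\alpha^+(x)\,\psi_\alpha\Big(\frac in,\frac{x_i}n\Big)$$
to the permutation with code $x-\mathbf{1}_i$ and the same entries after $\lfloor bn\rfloor$. The amount is zero if $x_i=0$. Each $u$ sends a total of $1$, and each receiver lies in $[e,w]$ and has length $k$.

Let $y$ be the code of a receiver. Changing one coordinate by $1$ changes $D_\alpha$ by $O(1/n^2)$ and $G$ by $O(1/n)$. In particular $\max_\alpha D_\alpha(y)\geq\eta$. By Taylor's formula,
$$\sum_i\psi_\alpha\Big(\frac in,\frac{y_i+1}n\Big)=T_\alpha(y)-D_\alpha(y)+O(1/n).$$
So the total amount received is at most
$$\frac{G(y)-\sum_\alpha D_\alpha^+(y)^2+O(1/n)}{G(y)-O(1/n)}\leq1-\frac cn.$$
Therefore $f_{k+1}\leq(1-c/n)f_k$.
\end{proof}

\begin{lem}\label{lem rigid}
Let $\rho$ and $\sigma$ be permutons such that $F_\rho=F_\sigma$ on $\supp\rho$. If $\rho$ is $1$-monotone, then $\rho=\sigma$.
\end{lem}
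\begin{proof}
Fix $x$ such that \eqref{eq density} holds and $\{x\}\times\supp\rho_x\subseteq\supp\rho$; almost all $x$ have these properties. The functions $y-F_\rho(x,y)$ and $y-F_\sigma(x,y)$ are non-negative and non-decreasing in $y$, and they agree on $\supp\rho_x$. The first one maps $\supp\rho_x$ onto $\supp\nu_x$, which is an interval containing $0$. So it vanishes at $\min\supp\rho_x$, and it takes the same value at the two ends of each gap of $\supp\rho_x$. Hence the two functions agree for all $y\leq\max\supp\rho_x$.

Now fix $y$ and let $s(x):=F_\rho(x,y)-F_\sigma(x,y)$. For almost all $x$ with $s(x)\neq0$ we have $\rho_x([0,y])=1$, and so $s'(x)=1-\sigma_x([0,y])\geq0$. Thus on a component of $\{s\neq0\}$ the function $s$ would be non-decreasing and would vanish at both ends. Hence $s=0$.
\end{proof}

A permuton $\omega$ is \emph{totally positive of order two}, or $\mathrm{TP}_2$, if
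\begin{equation}\label{eq TP}
\omega(R\times J')\,\omega(R'\times J)\leq\omega(R\times J)\,\omega(R'\times J')
\end{equation}
whenever the interval $R$ precedes the interval $R'$, and the interval $J$ precedes the interval $J'$.

\begin{lem}\label{lem TP}
If $\omega$ is $b$-monotone for every $b$, then it is $\mathrm{TP}_2$.
\end{lem}
\begin{proof}
Fix $b$, $J$ and $J'$, and let $A(x):=\omega([x,b]\times J)$ and $B(x):=\omega([x,b]\times J')$. The function $L_b(x,\cdot)$ maps $J$ and $J'$ onto intervals of lengths $A(x)$ and $B(x)$, in this order. If $A(x)>0$, the second interval lies in $(0,\infty)$, and \eqref{eq density} gives $\omega_x(J')A(x)\leq\omega_x(J)B(x)$ for almost all such $x$. The derivatives of $A$ and $B$ are $-\omega_x(J)$ and $-\omega_x(J')$. Hence $B/A$ is non-decreasing where $A>0$, and $B(x)A(x')\leq B(x')A(x)$ for $x<x'<b$. Subtracting $A(x')B(x')$, we obtain \eqref{eq TP} for the adjacent intervals $R=[x,x']$ and $R'=[x',b]$. This says that the column distributions of adjacent row intervals increase in the likelihood ratio order. That order is transitive, so \eqref{eq TP} holds in general.
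\end{proof}

\begin{prop}\label{prop TP}
If $\omega$ is $\mathrm{TP}_2$, then $m(\omega)=\inv(\omega)$.
\end{prop}
\begin{proof}
By Proposition \ref{prop mean} we are free to choose the sequence converging to $\omega$. Fix $K$ and let $M$ be the $K\times K$ matrix of the masses which $\omega$ gives to the squares of side $1/K$. Let $n$ be a multiple of $K$. By integrality of network flows, there is an integer matrix $N$ with row and column sums $n/K$ and $|N_{ab}-nM_{ab}|<1$. Let $v$ be the maximal permutation with table $N$.

For a table $N'$, write $M^{N'}:=\prod_{a,b}M_{ab}^{N'_{ab}}$, and let $\Pi(N'):=n!\,M^{N'}/\prod N'_{ab}!$ be the multinomial probability. By \eqref{eq TP}, exchanging two entries which form an inversion does not decrease $M^{N'}$. So $M^{N'}\geq M^N>0$ for the table $N'$ of any $u\leq v$. By \eqref{eq coset} at $q=1$, the number of permutations with table $N'$, divided by the number of those with table $N$, is
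$$\prod_{a,b}\frac{N_{ab}!}{N'_{ab}!}\leq\frac{\Pi(N')}{\Pi(N)}.$$
Stirling's formula gives $\Pi(N)\geq n^{-C}$, whereas the tables at distance at least $n^{2/3}$ from $nM$ have superpolynomially small total probability. Hence almost all $u\leq v$, and $v$ itself, satisfy $d(\mu_u,\omega)\leq2/K+o(1)$. By \eqref{eq inv}, $|m(v)/n^2-\inv(\omega)|\leq4/K+o(1)$. Letting $K$ tend to infinity slowly with $n$, we obtain the result.
\end{proof}

\begin{prop}\label{prop top}
Let $k<\ell(w)$ and $k/n^2\to\inv(\omega)$. If $m(\omega)<\inv(\omega)$, then $f_k>f_{k+1}$ for large $n$.
\end{prop}
\begin{proof}
Let $\rho$ be a limit point of the permutons of the elements of length $k+1$. Then $\rho\leq\omega$ and $\inv(\rho)=\inv(\omega)$. By \eqref{eq inv}, $F_\rho=F_\omega$ on $\supp\rho\cup\supp\omega$.

If $\omega$ is not $1$-monotone, then no such $\rho$ is $1$-monotone, since otherwise $\rho=\omega$ by Lemma \ref{lem rigid}. So Lemma \ref{lem flow} applies with $b=1$.

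If $\omega$ is $1$-monotone, Lemma \ref{lem rigid} shows that $\omega$ is the only limit point. By Proposition \ref{prop TP}, $\omega$ is not $\mathrm{TP}_2$. By Lemma \ref{lem TP} it fails to be $b$-monotone for some $b$, and Lemma \ref{lem flow} applies with this $b$.
\end{proof}

\section{Asymptotic unimodality and the position of the peak}\label{sec main}
We can now prove the main result of the paper.

\begin{thm}\label{main}
For every $\varepsilon>0$ there is $n_0$ such that, for all $n\geq n_0$ and all $w\in S_n$:
\begin{enumerate}
\item[$\mathrm{1)}$] $f_k\leq f_{k+1}$ if $0\leq k\leq m(w)-\varepsilon n^2$, with strict inequality if moreover $k\geq\varepsilon n^2$;
\item[$\mathrm{2)}$] $f_k>f_{k+1}$ if $m(w)+\varepsilon n^2\leq k<\ell(w)$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that there are counterexamples $(w,k)$ for infinitely many $n$. Passing to a subsequence, we may assume that $\mu_w\to\omega$ and $k/n^2\to\kappa\in[0,\inv(\omega)]$. By Proposition \ref{prop mean}, $|\kappa-m(\omega)|\geq\varepsilon$ and $m(\omega)\leq\inv(\omega)$.

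If $0<\kappa<\inv(\omega)$, we contradict Proposition \ref{prop middle}, applied to $k+1$ or to $k$. If $\kappa=\inv(\omega)$, we contradict Proposition \ref{prop top}. If $\kappa=0$, then $\inv(\omega)\geq\varepsilon$, so that $k<\min\{\varepsilon n^2,\ell(w)/2\}$ for large $n$, and we contradict \eqref{eq BE}.
\end{proof}

\begin{cor}\label{generic}
Let $\varepsilon>0$. For all but $o(n!)$ permutations $w\in S_n$ we have
$$f_0\leq f_1\leq\ldots\leq f_{\lfloor(1-\varepsilon)\ell(w)\rfloor},$$
and the inequalities are strict from the index $\lceil\varepsilon\ell(w)\rceil$ on.
\end{cor}
\begin{proof}
The entropy vanishes only at the uniform permuton. By \eqref{eq LDP}, $\mu_w$ is within $o(1)$ of it for all but $o(n!)$ permutations. The uniform permuton is $\mathrm{TP}_2$, so by Propositions \ref{prop mean} and \ref{prop TP} both $m(w)$ and $\ell(w)$ equal $(1/4+o(1))n^2$ for these $w$. Now apply Theorem \ref{main}.
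\end{proof}

In particular there is no $\alpha<1$ such that the rank numbers of all lower intervals in symmetric groups decrease from $\alpha\ell(w)$ on. So the decreasing tail found in \cite{BE} cannot be extended to a fixed fraction of the length.

\section{Unimodality for coarse permutations}\label{sec coarse}
In this section we close the window of Theorem \ref{main} for the following class.

\begin{dfn}\label{def coarse}
Let $\delta>0$. A permutation $w\in S_n$ is \emph{$\delta$-coarse} if its one line notation is a concatenation of runs $j\,(j-1)\ldots(i+1)\,i$, each with at least $\delta n$ letters.
\end{dfn}

For $v\in S_r$, let $v[N]\in S_{rN}$ be obtained by replacing each entry $a$ with the run $aN\ldots((a-1)N+1)$. This permutation is $1/r$-coarse. Every permuton is a limit of permutations of this form.

Let $w$ have $r$ runs. We use their positions and their values to partition the rows and the columns into intervals, of sizes $n_a$ and $n'_b$. The table $W$ of $w$ has one non-zero entry in each row and column. If $i_0<i\leq i_1$, where $(i_0,i_1]$ is a row interval, then
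$$r_w(i,j)=\max\{r_w(i_0,j),\ r_w(i_1,j)-(i_1-i)\},$$
and for an arbitrary permutation the left side is at least the right side. The same holds for columns. Hence $u\leq w$ if and only if its table lies in the polytope $\cT$ of non-negative matrices $M$ which have the same margins as $W$ and whose \emph{corner sums} $\sum_{a'\leq a,\,b'\leq b}M_{a'b'}$ are at least those of $W$. In particular $h_w(q)$ is the sum of the polynomials \eqref{eq coset} over the integer points of $\cT$. It is the product of $[n_1]_q!$ and a polynomial with non-negative coefficients.

Call a cell $(a,b)$ \emph{admissible} if $W$ has a non-zero entry weakly above and to the right of it, and a non-zero entry weakly below and to the left of it. Call a vertex $P$ of the grid \emph{movable} if it is surrounded by four admissible cells.

\begin{lem}\label{lem polytope}
A cell is admissible if and only if it is positive in some element of $\cT$. The matrices supported on admissible cells and having the margins of $W$ are freely parametrized by their corner sums at the movable vertices; their other corner sums are those of $W$.
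\end{lem}
\begin{proof}
The mass of a matrix of $\cT$ in an upper right or lower left corner is at most that of $W$. So the cells which are not admissible vanish on $\cT$.

Moving a small mass from two cells $(a,b')$ and $(a',b)$, with $a<a'$ and $b<b'$, to $(a,b)$ and $(a',b')$ keeps a matrix in $\cT$. Let $(a,b)$ be admissible and $W_{ab}=0$. By symmetry we may assume that the entry of $W$ in row $a$ lies to the left of column $b$. One such move, involving this entry and an entry above and weakly to the right of $(a,b)$, gives row $a$ mass in a column $b'\geq b$. If $b'>b$, then row $a$ has mass on both sides of column $b$. A second move, involving the mass of column $b$, makes $(a,b)$ positive.

Finally, if a vertex touches a cell which is not admissible, then its upper right or lower left quadrant contains no admissible cell. So its corner sum is determined by the margins. Changing the corner sum at a movable vertex changes only the four cells around it.
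\end{proof}

\begin{prop}\label{prop local}
Fix $\delta>0$. Let $w=w_n$ be $\delta$-coarse and $(k-m(w))/n^2\to0$. Then $f_k^2>f_{k-1}f_{k+1}$ for large $n$.
\end{prop}
\begin{proof}
We may pass to subsequences freely. So we assume that $r$ and the support of $W$ are constant and that $W/n$ converges. By Lemma \ref{lem product} applied to the factor $[n_1]_q!$, the tilts of $h_w$ with $|\beta|\leq1$ have variance at least $cn^3$. Hence there is $\beta=\beta_n\to0$ such that the $\beta$-tilt has mean $k$. Put $q:=\ee^{\beta/n}$ and choose $u\leq w$ with probability proportional to $q^{\ell(u)}$. Let $p_j$ be the probability that $\ell(u)=j$. It suffices to prove that $p_k^2>p_{k-1}p_{k+1}$.

\emph{The law of the table.} Let $\vartheta(t):=\log((\ee^t-1)/t)$, so that $[j]_q=j\exp(\vartheta(\beta j/n)-\vartheta(\beta/n))$. By \eqref{eq coset}, the probability that $u$ has table $M\in\cT$ is proportional to $\exp(\Phi(M)+o(1))$, uniformly in $M$, where
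$$\Phi(M):=\frac\beta n\inv(M)-\sum_{a,b}\Big(\log\Gamma(M_{ab}+1)+\int_0^{M_{ab}}\vartheta(\beta t/n)\,dt\Big).$$
The second derivative of $\log\Gamma(x+1)$ is at least $1/(x+1)$, and the other terms have Hessian $O(|\beta|/n)$. So the Hessian of $\Phi$ is at most $-c/n$ on $\cT$. Let $M^\circ$ be the real point of $\cT$ which maximizes $\Phi$.

The polytopes $\cT/n$ are non-empty and are defined by a fixed linear system with convergent right-hand sides, so they converge. By Stirling's formula, $M^\circ/n$ converges to the maximizer of $-\sum M_{ab}\log M_{ab}$ on the limit polytope. The function $-x\log x$ has infinite slope at $0$. By Lemma \ref{lem polytope}, applied to the limit of $W/n$, all admissible entries of this maximizer are therefore positive.

We use as coordinates the corner sums $y_P$ at the movable vertices. Let $y_P^\circ$ be those of $M^\circ$, and $c_P\in\mathbb{Z}$ those of $W$. Near $M^\circ$ the only constraints are $y_P\geq c_P$. Hence $\lambda_P:=-\partial\Phi/\partial y_P(M^\circ)$ is non-negative, and it vanishes unless $y_P^\circ=c_P$. With $\xi:=(y-y^\circ)/\sqrt n$ we obtain
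$$\Phi(M)-\Phi(M^\circ)=-\sum_P\lambda_P(y_P-c_P)-Q_n(\xi),$$
where $Q_n(\xi)\geq c|\xi|^2$ on $\cT$, and $Q_n$ converges locally uniformly to a positive definite quadratic form $Q$.

Let $\pi_P$ be the measure which gives the point $(j-y_P^\circ)/\sqrt n$ a mass proportional to $\ee^{-\lambda_Pj}$, for every integer $j\geq c_P$, normalized by $\pi_P([-1,1])=1$. The masses of unit intervals are uniformly bounded. Along a subsequence $\pi_P$ converges vaguely. The limit is a point mass at $0$ if $\lambda_P\sqrt n\to\infty$. Otherwise it has a density proportional to $\ee^{-\lambda x}$, for some $\lambda\geq0$, on a half-line or on the whole line. By dominated convergence, $\xi$ converges in law, with all its moments, to a vector $\xi^\infty$ whose law is proportional to $\ee^{-Q}$ times the product of these limits.

\emph{The law of the length.} By \eqref{eq coset}, the cumulant generating function of $\ell(u)$ given $M$ is a linear term plus a signed sum of $O(n)$ cumulant generating functions of tilts of $q$-analogs. The tilt of $[j]_q$, for $j\leq n$, has mean $j/2+o(n)$ and variance $j^2/12+o(n^2)$. At $t/n^{3/2}$, with $t$ bounded, its cumulant generating function differs from its quadratic Taylor polynomial by $O(n^{-3/2})$. Hence, given $M$ with $\xi$ bounded, $\ell(u)$ is asymptotically normal with variance $(s^2+o(1))n^3$, where
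$$s^2=\lim\frac{\sum_an_a^3+\sum_b(n'_b)^3-\sum_{a,b}(M^\circ_{ab})^3}{36n^3}>0.$$
The conditional mean is a constant plus $\inv(M)-\frac14\sum M_{ab}^2+o(n)\cdot(1+|M-M^\circ|)$. So it is a constant plus $n^{3/2}\big(\Lambda(\xi)+o(1)(1+|\xi|^2)\big)$, for a fixed linear form $\Lambda$. Since $\ell(u)$ has mean $k$, we conclude that $(\ell(u)-k)/n^{3/2}$ converges in law to
$$X:=\Lambda(\xi^\infty)-\mathbb{E}\Lambda(\xi^\infty)+s\,\mathcal{N},$$
where $\mathcal{N}$ is an independent standard normal variable.

The variable $X$ has a smooth positive density $\varphi$. Discard the coordinates of $\xi^\infty$ which are identically zero. The joint density of $(\xi^\infty,X)$ is then a log-concave function times a non-degenerate Gaussian density. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Prekopa}, $\ee^{cx^2}\varphi(x)$ is log-concave for some $c>0$. In particular
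\begin{equation}\label{eq strict}
\varphi'(0)^2-\varphi(0)\varphi''(0)>0.
\end{equation}

\emph{The local limit.} Let $\chi_j$ be the characteristic function of the tilt of $[j]_q$. This tilt dominates a constant multiple of the uniform distribution, so $1-|\chi_j(\theta)|^2\geq c\min(j^2\theta^2,1)$ for $2\leq j\leq n$ and $|\theta|\leq\pi$. Using the factor $[n_1]_q!$ of $h_w$, we see that the characteristic function of $\ell(u)$ has modulus at most $\exp(-cn\min(n^2\theta^2,1))$ on $[-\pi,\pi]$. Put $d_+:=p_{k+1}-p_k$ and $d_-:=p_k-p_{k-1}$. Fourier inversion and dominated convergence give
$$n^{3/2}p_k\to\varphi(0),\qquad n^3d_\pm\to\varphi'(0),\qquad n^{9/2}(d_+-d_-)\to\varphi''(0).$$
Since $p_k^2-p_{k-1}p_{k+1}=d_+d_--p_k(d_+-d_-)$, the result follows from \eqref{eq strict}.
\end{proof}

\begin{thm}\label{coarse}
For every $\delta>0$ there is $n_0$ such that $h_w(q)$ is unimodal for all $n\geq n_0$ and all $\delta$-coarse $w\in S_n$. In particular, for every permutation $v$, the Betti numbers $f_k$ of $X_{v[N]}$ are unimodal for all large $N$.
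\end{thm}
\begin{proof}
By Proposition \ref{prop local} there is $\varepsilon>0$ such that $f_k^2>f_{k-1}f_{k+1}$ whenever $n$ is large, $w$ is $\delta$-coarse and $|k-m(w)|\leq2\varepsilon n^2$. Indeed, otherwise there would be a sequence of counterexamples with $(k-m(w))/n^2\to0$. On this range the ratio $f_{k+1}/f_k$ is decreasing. By Theorem \ref{main}, the sequence is non-decreasing for $k\leq m(w)-\varepsilon n^2$ and decreasing for $k\geq m(w)+\varepsilon n^2$. Hence it is unimodal.
\end{proof}

\begin{ex}
Let $w:=4231[N]$ and $n=4N$. The variety $X_w$ is singular, $\ell(w)=7N^2-2N$, and $u\leq w$ if and only if $r_u(2N,2N)\geq N$. At least half of all permutations satisfy this condition, so $m(w)=(1/4+o(1))n^2$. Thus for large $N$ the Betti numbers of $X_w$ are unimodal, with their peak at $(4/7+o(1))\ell(w)$.
\end{ex}

\begin{oss}\label{limits}
Our results do not decide whether $h_w(q)$ is unimodal for every permutation $w$. Theorem \ref{main} says nothing inside the window, and hence nothing when $\ell(w)=o(n^2)$. The thresholds $n_0$ come from compactness and are not explicit. It is natural to ask whether $\varepsilon n^2$ can be replaced by $\varepsilon\ell(w)$, and whether the Lehmer codes of types $B_n$ and $D_n$ constructed in \cite{BS} lead to the same results in those types.
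\end{oss}

\end{document}
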